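\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Sub}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}

\title{Audited Restarts: Optimal Subgradient Complexity for Every Error Bound without Knowing Its Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be convex and $G$-Lipschitz, and let $\rho_s$ be its least first-order
optimality residual at objective gap $s$. The restarted subgradient method of Yang and
Lin finds a $2\eps$-optimal solution in $O(G^2\rho_\eps^{-2}\log(\eps_0/\eps))$
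iterations when it is given $G$, $\rho_\eps$ and a bound $\eps_0$ on the initial gap.
We present an Audited Restarted SubGradient method (ARSG) whose only inputs are a
starting point and an arbitrary positive scale. For all $\eps$ at once, it needs
$O(\sum_j G^2/\rho_{2^j\eps}^2)$ oracle calls, where the sum runs over the levels
$2^j\eps$ below the initial gap, plus an additive logarithm of the initial scale error.
The hidden constant is absolute. We also prove that this sum is a lower bound for all
randomized algorithms, for every nondecreasing residual profile below $G/70$, up to
constant factors in the complexity and the accuracy. Thus not knowing the error bound
costs only a constant factor. In particular, (a) sharp and polyhedral problems are
solved at the optimal linear rate without the optimal value or the sharpness constant;
(b) H\"olderian error bounds are handled optimally and uniformly over all exponents
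$\theta\in(0,1]$; and (c) an accelerated variant adapts in addition to unknown H\"older
smoothness.
\end{abstract}

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{eq:prob}
f_*:=\inf_{w\in\Omega}f(w),
\end{equation}
where $\Omega\subseteq\R^d$ is closed and convex, $f$ is convex, and an oracle returns
the value and one subgradient of $f$ at any point of $\Omega$. For a $G$-Lipschitz
objective, the subgradient method reaches accuracy $\eps$ in $O(G^2R^2/\eps^2)$ steps,
where $R$ is the initial distance to the optimal set $\Omega_*$. \citet{YL} showed that
restarts can do much better. Their main theorem gives the restarted subgradient method
(RSG) the complexity
\begin{equation}\label{eq:rsg}
O\Big(\frac{G^2}{\rho_\eps^2}\log\frac{\eps_0}{\eps}\Big),
\end{equation}
where $\rho_\eps$ is the least first-order optimality residual on the $\eps$-level set
and $\eps_0$ bounds the initial gap $s_0$. Under the error bound
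\begin{equation}\label{eq:eb}
\dist(w,\Omega_*)\le c\,(f(w)-f_*)^\theta,\qquad \theta\in(0,1],
\end{equation}
this becomes $O(G^2c^2\eps^{-2(1-\theta)}\log(\eps_0/\eps))$.

The bound \eqref{eq:rsg} charges every stage at the rate of the last one, and the stage
length must be computed from $G/\rho_\eps$, which is rarely available. Later work has
addressed both points for particular growth regimes (Section~\ref{sec:rw}). We ask what
the true complexity is for an arbitrary profile $s\mapsto\rho_s$, and whether one
method can attain it for all profiles without being told anything about $f$. Our
results are as follows.
\begin{itemize}
\item Started from any point and any scale $D_0>0$, ARSG finds a $2\eps$-optimal
solution within
\[
O\Big(\sum_{j\ge0:\ 2^j\eps<s_0}\frac{G^2}{\rho_{2^j\eps}^2}
 +1+\Big|\log\frac{D_0}{s_0}\Big|\Big)
\]
oracle calls, for every $\eps$ (Theorem~\ref{thm:main}). It uses none of $G$, $f_*$,
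$\eps$, $\eps_0$ or the profile, and it projects only onto $\Omega$.
\item For every nondecreasing profile below $G/70$, the same sum is a lower bound for
randomized algorithms that know $G$, $f_*$ and the profile, up to constant factors in
the complexity and in $\eps$ (Theorem~\ref{thm:lb}).
\item Under \eqref{eq:eb}, the minimax complexity is
$\Theta(G^2c^2\eps^{-2(1-\theta)}\min\{\frac1{1-\theta},\log\frac{\eps_0}{\eps}\})$
with absolute constants, and ARSG attains it (Corollary~\ref{cor:minimax}). For
$\theta=1$ this is the linear rate $G^2c^2\log(\eps_0/\eps)$.
\item With an accelerated subroutine, the scheme adapts to every H\"older smoothness
exponent $\nu\in[0,1]$ and every $\theta\le1/(1+\nu)$ (Theorem~\ref{thm:acc}).
\end{itemize}
Two devices are responsible. The first is a \emph{dilation} step, which enlarges a
target decrease that proved too modest without losing the work already done. The second
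is a sparse schedule of long stages, called \emph{audits}, which reveal that the current
stage length is too short.

Section~\ref{sec:rw} discusses earlier work and Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:arsg} describes ARSG and proves its generic complexity, and
Section~\ref{sec:classes} specializes it. Lower bounds appear in Section~\ref{sec:lb},
comparisons in Section~\ref{sec:disc}, and conclusions in Section~\ref{sec:conc}.

\section{Related Work}\label{sec:rw}
Restarting under growth conditions with known constants goes back to \citet{NN}. For
$\theta<1$, \citet{JM} removed the logarithm from the rate of RSG using suitably tuned
step sizes. The step size of \citet{Polyak} adapts to the error bound but requires
$f_*$.

When neither $f_*$ nor the growth constants are known, the parallel scheme of
\citet{RG} loses a factor $\log(1/\eps)$ in oracle calls, which gives a
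$\log^2(1/\eps)$ bound for sharp problems. The grid searches of \citet{RdA} and
\citet{ACN} lose factors that depend on the accuracy or on the unknown constants.
\citet{WG} reduced the overhead to $\log\log(1/\eps)$ when the rate is sublinear, and a
later version of their paper announces the removal of logarithmic overheads in
sublinear regimes.

The closest result is due to \citet{JTZ}. Their parameter-free bundle-level methods
attain the optimal rates for general convex problems and for growth of order at least
two, that is, $\theta\le1/2$, with unknown H\"older smoothness. They use the
monotonicity of the distance needed per unit of descent to reuse affine minorants
between subproblems. Our dilation step rests on the same consequence of convexity.
In view of these two works, we claim no novelty for the order in $\eps$ at a fixed
sublinear exponent. To our knowledge, what is new is a constant overhead for sharp
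problems, uniformly over all exponents, and for arbitrary profiles.

On the side of lower bounds, \citet{NN} stated optimal rates under H\"olderian growth,
and \citet{Grimmer} derived lower bounds of this kind for methods that stay in the span
of past subgradients. For that class of methods, \citet{Wang} determined the minimax
distance to the optimal set under a general convex error bound. \citet{Bai} proved a
multiscale lower bound for deterministic high-order methods in the linearly convergent
regime. Theorem~\ref{thm:lb} concerns the objective gap, arbitrary residual profiles,
and all randomized algorithms.

Several of our ingredients are classical. Polyak steps toward an adjustable target level
were analyzed by \citet{GK}. The audit lengths follow a ruler pattern, similar to the
restart sequence of \citet{LSZ}. The accelerated subroutine adapts the level methods of
\citet{Lan} and \citet{DLL}. The hard instance links copies of the max function of
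\citet{NY} into a geometrically decaying chain, in the spirit of \citet{Nes}, and hides
them by a random rotation as in \citet{WS}.

\section{Preliminaries}\label{sec:pre}
Norms are Euclidean, logarithms have base 2, and $\Pi_\Omega$ is the projection onto
$\Omega$. The letter $C$ and the symbols $O(\cdot)$, $\Theta(\cdot)$ stand for
\emph{absolute} constants. Throughout, $f$ is convex and finite on an open convex set
containing $\Omega$, and $f_*>-\infty$. The starting point is $w_0\in\Omega$, and
$s_0:=f(w_0)-f_*>0$. Except in Section~\ref{sec:acc}, we also make the following
assumption.
\begin{assumption}\label{ass:G}
$\|g\|\le G$ for all $w\in\Omega$ and $g\in\partial f(w)$.
\end{assumption}

Let $\Sub_s=\{w\in\Omega:f(w)\le f_*+s\}$, and let $\mathcal N_\Omega(w)$ be the normal
cone of $\Omega$ at $w$. For each $s>0$ at which the level set is nonempty, which
includes all $s\le s_0$, define
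\[
\rho_s=\inf\{\|g+v\|:\ w\in\Omega,\ f(w)=f_*+s,\ g\in\partial f(w),\
v\in\mathcal N_\Omega(w)\}.
\]
We use two facts from the analysis of RSG.
\begin{lemma}[\citealp{YL}]\label{lem:YL}
(i) If $w\in\Omega\setminus\Sub_s$ and $w^\dagger$ is its projection onto $\Sub_s$, then
$f(w^\dagger)=f_*+s$ and $\rho_s\|w-w^\dagger\|\le f(w)-f(w^\dagger)$.
(ii) If $\dist(w,\Omega_*)\le B$ whenever $w\in\Omega$ and $f(w)=f_*+s$, then
$\rho_s\ge s/B$.
\end{lemma}

Part (i) implies that $\rho_s$ is nondecreasing. Indeed, if $w$ has gap $s'>s$,
$g\in\partial f(w)$ and $v\in\mathcal N_\Omega(w)$, then
\[
\|g+v\|\,\|w-w^\dagger\|\ge\ip{g+v}{w-w^\dagger}\ge f(w)-f(w^\dagger)
\ge\rho_s\|w-w^\dagger\|.
\]
Put $R=\dist(w_0,\Omega_*)$, with $R=\infty$ if there is no minimizer, and
$\bar\rho_s=\max\{\rho_s,s/R\}$. Then $\bar\rho_s$ is nondecreasing, and
Assumption~\ref{ass:G} gives $\bar\rho_s\le G$ for $s\le s_0$. Our bounds involve
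\begin{equation}\label{eq:H}
H(\eps)=\sum_{j\ge0:\ 2^j\eps<s_0}\frac{G^2}{\bar\rho_{2^j\eps}^{\,2}},
\qquad \Lambda=1+\Big|\log\frac{D_0}{s_0}\Big|,
\end{equation}
where $D_0>0$ is the input scale. They are vacuous if $\bar\rho_\eps=0$, so we assume
$\bar\rho_\eps>0$.

\section{The Audited Restarted SubGradient (ARSG) Method and Its Generic Complexity}
\label{sec:arsg}
Each stage of ARSG runs the dilated subgradient routine DSG (Algorithm~\ref{alg:dsg}).
This routine takes Polyak steps toward the level $f(x)-2D$. Whenever it reaches
$f(x)-D$, it records the iterate, doubles $D$, and doubles the displacement from $x$.
It returns the \emph{second to last} recorded point, so that the output is no farther
from any minimizer than $x$ is.

\begin{algorithm}[ht]
\caption{DSG: $(x^+,D^+)=\mathrm{DSG}(x,D,t)$}\label{alg:dsg}
\begin{algorithmic}[1]
\STATE $y,\ x^+,\ x^{\rm last}\gets x$;\quad $i\gets0$
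\WHILE{$i<t$}
\STATE Query $f(y)$ and $g\in\partial f(y)$
\IF{$f(y)\le f(x)-D$}
\STATE $x^+\gets x^{\rm last}$;\quad $x^{\rm last}\gets y$;\quad
 $y\gets\Pi_\Omega[2y-x]$;\quad $D\gets2D$ \hfill(dilation)
\ELSE
\STATE $y\gets\Pi_\Omega\big[y-\frac{f(y)-f(x)+2D}{\|g\|^2}\,g\big]$
 (keep $y$ if $g=0$);\quad $i\gets i+1$ \hfill(subgradient step)
\ENDIF
\ENDWHILE
\STATE \textbf{Output}: $x^+$ and $D^+=D$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:dsg}
A call of DSG with input scale $D$ makes a finite number $q$ of dilations, so that
$D^+=2^qD$. It has the following properties.
\begin{itemize}
\item[(a)] It uses at most $2(t+q)$ oracle calls.
\item[(b)] If $q\le1$, then $x^+=x$. If $q\ge2$, then $f(x^+)\le f(x)-D^+/4$.
\item[(c)] $\|x^+-w^*\|\le\|x-w^*\|$ for every $w^*\in\Omega_*$.
\item[(d)] If $z\in\Omega$ satisfies $f(z)\le f(x)-2D^+$ and
$\sigma=(f(x)-f(z))/\|x-z\|$, then $t\le4G^2/\sigma^2$.
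\end{itemize}
\end{lemma}
\begin{proof}
A dilation at scale $D$ implies $D\le f(x)-f_*$, so $q$ is finite. There are $t+q$
passes through the loop, which gives (a). If $q\ge2$, the last two dilations occur at
scales $D^+/4$ and $D^+/2$, which gives (b).

Fix $z\in\Omega$ with $\Delta:=f(x)-f(z)>0$. Put $u=2(z-x)/\Delta$ and $z_D=x+Du$. If
$2D\le\Delta$, then $z_D$ lies on the segment $[x,z]$, and convexity gives
$f(z_D)\le f(x)-2D$. We track
\[
P=\|y-z_D\|^2/D^2,
\]
where $D$ is the current scale, for as long as $2D\le\Delta$. Initially $P=\|u\|^2$.

At a subgradient step, $e:=f(y)-f(x)+2D>D$ and
$\ip{g}{y-z_D}\ge f(y)-f(z_D)\ge e$. Hence $g\ne0$, and the step lowers
$\|y-z_D\|^2$ by at least $e^2/\|g\|^2\ge D^2/G^2$. So $P$ drops by at least $1/G^2$.
At a dilation whose new scale is still at most $\Delta/2$, we have
$z_{2D}=2z_D-x\in\Omega$, and therefore
\[
\|\Pi_\Omega[2y-x]-z_{2D}\|\le2\|y-z_D\|.
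\]
So $P$ does not increase.

In the situation of (d), every scale is at most $\Delta/2$. Thus
$t/G^2\le\|u\|^2=4/\sigma^2$.

For (c), we may assume $q\ge2$. Take $z=w^*$. The last dilation shows that
$\Delta\ge D^+/2$, so the argument above applies up to the scale $D'=D^+/4$ at which
$x^+$ was recorded. Hence $\|x^+-z_{D'}\|\le D'\|u\|=\|x-z_{D'}\|$. Since $z_{D'}$ lies
on $[x,w^*]$, the triangle inequality gives (c).
\end{proof}

It remains to choose the stage lengths, which is the task of Algorithm~\ref{alg:arsg}.
We will see that $U_k=f(w_k)+D_k/8$ decreases, and that a sufficiently long stage
removes more than $1/40$ of $U_{k-1}-f_*$. Stage $k$ therefore suggests a lower bound
$\ell_k$ on $f_*$, which is valid if the stage was long enough. If $U$ later falls to
$\ell_k$, we call stage $k$ \emph{refuted}. A \emph{regular} stage is twice as long as
the longest refuted stage. Regular stages alone may stall without ever being refuted, so
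each round ends with an \emph{audit} of predetermined length. Below, $v(m)$ is the
largest integer $v$ such that $2^v$ divides $m$.

\begin{algorithm}[ht]
\caption{ARSG$(w_0,D_0)$}\label{alg:arsg}
\begin{algorithmic}[1]
\STATE $k\gets0$;\quad $N\gets0$;\quad $U_0=f(w_0)+D_0/8$
\STATE Define $\textsc{Stage}(t)$ as follows: $k\gets k+1$;\quad $t_k=t$;\quad
 $(w_k,D_k)=\mathrm{DSG}(w_{k-1},D_{k-1}/4,t)$;\\
 \qquad $U_k=f(w_k)+D_k/8$;\quad $\delta_k=U_{k-1}-U_k$;\quad
 $\ell_k=U_{k-1}-40\,\delta_k$
\FOR{rounds $m=1,2,\dots$}
\WHILE{$N<m^2$}
\STATE $t\gets\max\big(\{1\}\cup\{2t_i:\ 1\le i\le k,\ U_k\le\ell_i\}\big)$
\STATE $\textsc{Stage}(t)$;\quad $N\gets N+t$ \hfill(regular stage)
\ENDWHILE
\STATE $\textsc{Stage}(4^{v(m)})$ \hfill(audit)
\ENDFOR
\end{algorithmic}
\end{algorithm}

All lengths are powers of two, and only the largest $\ell_i$ of each length has to be
stored. The method therefore keeps $O(1)$ vectors and logarithmically many scalars.

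\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:G} hold, and run ARSG from any $w_0\in\Omega$ and $D_0>0$. The
values $f(w_k)$ are nonincreasing. For every $\eps\in(0,s_0)$, ARSG produces a point
$w_k$ with $f(w_k)-f_*\le2\eps$ within $C\,(H(\eps)+\Lambda)$ oracle calls.
\end{theorem}
\noindent\textbf{Remark:} By monotonicity of $\rho_s$ and the definition of
$\bar\rho_s$,
\[
H(\eps)\le\min\Big\{\frac{G^2}{\rho_\eps^2}\Big\lceil\log\frac{s_0}{\eps}\Big\rceil,\
\frac{4G^2R^2}{3\eps^2}\Big\}.
\]
So the theorem recovers both \eqref{eq:rsg} and the classical rate. If a bound
$\eps_0\ge s_0$ is known, as it is for RSG, then the choice $D_0=\eps_0$ gives
$\Lambda\le1+\log(\eps_0/\eps)$.

\medskip
The proof uses two lemmas about the potential $\Phi_k:=U_k-f_*\ge D_k/8>0$. They rely
only on properties (a)--(c) of the subroutine.

\begin{lemma}\label{lem:pot}
\begin{itemize}
\item[(i)] $\delta_k\ge D_k/8$ for every $k\ge 1$. In particular, $\Phi_k$ is decreasing.
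\item[(ii)] Stages $1,\dots,K$ use at most $6\sum_{k\le K}t_k+2\log(1+8s_0/D_0)$ oracle
calls.
\item[(iii)] Suppose $\delta_k\le\Phi_{k-1}/40$, and put $s=\Phi_{k-1}/2$. Then
$2D_k\le s<s_0$, and there is $z\in\Omega$ with
\[
f(z)\le f(w_{k-1})-2D_k,\qquad f(w_{k-1})-f(z)\ge\bar\rho_s\|w_{k-1}-z\|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $q_k$ be the number of dilations in stage $k$, so that $D_k=2^{q_k-2}D_{k-1}$.

(i) If $q_k\le1$, then $w_k=w_{k-1}$ and $\delta_k=(D_{k-1}-D_k)/8\ge D_k/8$. Otherwise
property (b) gives $\delta_k\ge D_k/4-D_k/8$.

(ii) We have $\sum_{k\le K}q_k=2K+\log(D_K/D_0)$, $K\le\sum_{k\le K}t_k$, and
$D_K\le8\Phi_0=8s_0+D_0$. Now apply property (a).

(iii) By (i), $2D_k\le16\delta_k\le s$. Since $D_{k-1}\le4D_k$,
\[
f(w_{k-1})-f_*-2D_k=\Phi_{k-1}-\tfrac18D_{k-1}-2D_k\ge\Phi_{k-1}-20\delta_k\ge s.
\]
Thus $s<f(w_{k-1})-f_*\le s_0$, and every $z\in\Sub_s$ satisfies the first inequality.
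If $\bar\rho_s=\rho_s$, let $z$ be the projection of $w_{k-1}$ onto $\Sub_s$ and use
Lemma~\ref{lem:YL}(i). Otherwise $R<\infty$, and we let $z$ be the minimizer nearest to
$w_0$. Then $\|w_{k-1}-z\|\le R$ by property (c), while $f(w_{k-1})-f(z)\ge s$.
\end{proof}

The next lemma shows that not knowing the right stage lengths costs only a constant
factor.

\begin{lemma}\label{lem:audit}
Let $\tau:[\eps,\infty)\to[1,\infty)$ be nonincreasing. Suppose that every stage $k$
with $\Phi_{k-1}>2\eps$ satisfies
\begin{equation}\label{eq:tau}
\delta_k\le\Phi_{k-1}/40\quad\Longrightarrow\quad t_k\le\tau(\Phi_{k-1}/2).
\end{equation}
Then the stages with $\Phi_{k-1}>2\eps$ have total length at most $C\Sigma$, where
$\Sigma=\sum_{j\ge0:\ 2^j\eps<\Phi_0/2}\tau(2^j\eps)$.
\end{lemma}
\begin{proof}
Fix any $K$ with $\Phi_{K-1}>2\eps$, and consider only stages $1,\dots,K$. It suffices
to bound their total length. Let $N$ be the total length of the regular stages among
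them. If the last audit among them belongs to round $m$, then $m^2\le N$. So the audits
have total length at most
\[
\sum_{v\ge0:\ 2^v\le m}\frac m{2^v}\,4^v\le2m^2\le2N,
\]
and it remains to bound $N$.

For $j\ge0$, let \emph{epoch} $j$ be the set of stages with
$2^j\eps<\Phi_{k-1}/2\le2^{j+1}\eps$. Each epoch is an interval of stages, and later
epochs have smaller indices. Write $\tau_j=\tau(2^j\eps)$. Call stage $k$ \emph{slow} if
$\delta_k\le\Phi_{k-1}/80$, and \emph{fast} otherwise. Since $(79/80)^{56}<1/2$, an
epoch contains at most $56$ fast stages, counting both audits and regular stages.

\emph{Step 1: fast regular stages.} Let $k$ be a regular stage in epoch $j$, and let
$i<k$ satisfy $U_{k-1}\le\ell_i$. Then $\ell_i>f_*$, which means
$\delta_i<\Phi_{i-1}/40$. By \eqref{eq:tau}, $t_i\le\tau(\Phi_{i-1}/2)\le\tau_j$. Hence
$t_k\le2\tau_j$, and the fast regular stages have total length at most $112\Sigma$.

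\emph{Step 2: slow regular stages within one epoch.} Call epoch $j$ \emph{bad} if it
contains a slow regular stage. For a bad epoch, let $a_j$ be the largest length of a
slow stage in it, whether regular or audit. By \eqref{eq:tau}, $a_j\le\tau_0$.

Let $v$ be the least integer with $4^v>a_j$, so that $2^v\le2\sqrt{a_j}$. An audit in
this epoch whose round number is divisible by $2^v$ is longer than $a_j$, and is
therefore fast. There are at most $56$ such audits. Hence the epoch contains fewer than
$57\cdot2^v\le114\sqrt{a_j}$ audits.

Let the first and last slow regular stages of the epoch occur in rounds $m'$ and $m''$,
and let $N'$ and $N''$ be the values of the counter when they begin. The audits of rounds
$m',\dots,m''-1$ lie in the epoch, so $m''-m'+1\le114\sqrt{a_j}$. Since
$N'\ge(m'-1)^2$ and $N''<(m'')^2$,
\[
N''-N'=\big(\sqrt{N''}-\sqrt{N'}\big)\big(\sqrt{N''}+\sqrt{N'}\big)\le228\sqrt{a_jN}.
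\]
The last slow regular stage has length at most $\min\{a_j,N\}\le\sqrt{a_jN}$. So the
slow regular stages of epoch $j$ have total length at most $229\sqrt{a_jN}$.

\emph{Step 3: the numbers $a_j$ grow geometrically.} Let $j$ and $j'\le j-2$ be bad
epochs. Let $i$ be a slow stage of length $a_j$ in epoch $j$, and let $k$ be a slow
regular stage in epoch $j'$. Then $i<k$ and
\[
\Phi_{k-1}\le2^{j'+2}\eps\le2^j\eps<\Phi_{i-1}/2\le\Phi_{i-1}-40\delta_i=\ell_i-f_*.
\]
So stage $i$ is refuted before stage $k$ begins, and $a_{j'}\ge t_k\ge2a_j$. Summing
separately over even and odd $j$ gives
\[
\sum_{j\text{ bad}}\sqrt{a_j}\le\frac{2\sqrt{\tau_0}}{1-2^{-1/2}}\le7\sqrt{\tau_0}.
\]

The three steps yield $N\le112\Sigma+1603\sqrt{\tau_0N}$. Hence
$N\le224\Sigma+1603^2\tau_0$, and $\tau_0\le\Sigma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Monotonicity of $f(w_k)$ follows from Lemma~\ref{lem:dsg}(b). Put
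$\tau(s)=4G^2/\bar\rho_s^{\,2}$ for $s<s_0$, and $\tau(s)=1$ for $s\ge s_0$. This
function is nonincreasing and at least $1$. Lemma~\ref{lem:pot}(iii) and
Lemma~\ref{lem:dsg}(d) give \eqref{eq:tau}. Since $\Phi_0=s_0+D_0/8$, at most $C\Lambda$
indices $j$ satisfy $s_0\le2^j\eps<\Phi_0/2$. Thus $\Sigma\le4H(\eps)+C\Lambda$.

By Lemma~\ref{lem:audit}, there is a first $K\ge0$ with $\Phi_K\le2\eps$, and
$\sum_{k\le K}t_k\le C(H(\eps)+\Lambda)$. Finally, $f(w_K)-f_*\le\Phi_K$, and
Lemma~\ref{lem:pot}(ii) converts the total length into oracle calls.
\end{proof}

\section{ARSG for Some Classes of Convex Problems}\label{sec:classes}
We will use the following estimate for geometric sums. For $\omega\in[0,2]$ and an
integer $J\ge1$, with the convention $1/0=\infty$,
\begin{equation}\label{eq:geom}
\sum_{j=0}^{J-1}2^{-j\omega}=\Theta\big(\min\{1/\omega,J\}\big).
\end{equation}

\subsection{Local Error Bounds}
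\begin{corollary}\label{cor:leb}
Let Assumption~\ref{ass:G} hold. Suppose that \eqref{eq:eb} holds on $\Sub_{\eps_1}$,
where $0<\eps<\eps_1\le s_0$. Then the number of oracle calls that ARSG needs to find a
$2\eps$-optimal solution is
\[
O\Big(\frac{G^2c^2}{\eps^{2(1-\theta)}}
\min\Big\{\frac1{1-\theta},\log\frac{2\eps_1}{\eps}\Big\}
+\frac{G^2c^2}{\eps_1^{2(1-\theta)}}\log\frac{2s_0}{\eps_1}+\Lambda\Big).
\]
\end{corollary}
\begin{proof}
Lemma~\ref{lem:YL}(ii) and monotonicity give $\rho_s\ge\min\{s,\eps_1\}^{1-\theta}/c$.
Split the sum \eqref{eq:H} at $\eps_1$ and apply \eqref{eq:geom}.
\end{proof}

\subsection{Linear Convergence for Sharp and Polyhedral Problems}
Taking $\theta=1$ gives the following result. It applies whenever $\Omega$ and the
epigraph of $f$ are polyhedra, since such problems satisfy \eqref{eq:eb} with $\theta=1$
\citep[see][]{YL}.
\begin{corollary}\label{cor:sharp}
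Let Assumption~\ref{ass:G} hold. Suppose that $\dist(w,\Omega_*)\le c(f(w)-f_*)$ on some
sublevel set $\Sub_{\eps_1}$ with $\eps_1>0$. Then, for every $\eps\in(0,s_0)$, ARSG
finds a $2\eps$-optimal solution within $O(G^2c^2\log(2s_0/\eps)+\Lambda)$ oracle calls.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:YL}(ii) and monotonicity, $\rho_s\ge1/c$ for all $s\in(0,s_0]$.
\end{proof}

\subsection{Acceleration under H\"older Smoothness}\label{sec:acc}
In this subsection we replace Assumption~\ref{ass:G} by the condition that, for some
unknown $\nu\in[0,1]$ and $M\ge0$,
\begin{equation}\label{eq:holder}
f(y')\le f(y)+\ip{g}{y'-y}+M\|y'-y\|^{1+\nu}
\qquad\text{for all }y,y'\in\Omega,\ g\in\partial f(y).
\end{equation}
The outer scheme is unchanged, and Algorithm~\ref{alg:adsg} takes the place of DSG. It
requires projections onto the intersection of $\Omega$ with one half-space.

\begin{algorithm}[ht]
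\caption{Accelerated DSG: $(x^+,D^+)=\mathrm{ADSG}(x,D,t)$}\label{alg:adsg}
\begin{algorithmic}[1]
\STATE $y,\ p,\ x^+,\ x^{\rm last}\gets x$;\quad $i\gets0$;\quad $n\gets0$
\WHILE{$i<t$}
\STATE $n\gets n+1$;\quad $\alpha\gets2/(n+1)$;\quad
 $\bar y\gets(1-\alpha)y+\alpha p$;\quad query $f(\bar y)$ and $g\in\partial f(\bar y)$
\STATE Project $p$ onto $\{w\in\Omega:f(\bar y)+\ip{g}{w-\bar y}\le f(x)-2D\}$
 (keep $p$ if this set is empty)
\STATE $y\gets(1-\alpha)y+\alpha p$;\quad query $f(y)$
\IF{$f(y)\le f(x)-D$}
\STATE $x^+\gets x^{\rm last}$;\quad $x^{\rm last}\gets y$;\quad
 $p\gets\Pi_\Omega[2p-x]$;\quad $D\gets2D$;\quad $n\gets0$ \hfill(dilation)
\ELSE
\STATE $i\gets i+1$
\ENDIF
\ENDWHILE
\STATE \textbf{Output}: $x^+$ and $D^+=D$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:acc}
Suppose that \eqref{eq:holder} holds. For every $\eps\in(0,s_0)$, ARSG with the
subroutine ADSG finds a $2\eps$-optimal solution within
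\[
C\Big(\Lambda+\log\frac{s_0}{\eps}+\sum_{j\ge0:\ 2^j\eps<s_0}\
\sup_{2^j\eps\le s<s_0}\Big(\frac{Ms^\nu}{\bar\rho_s^{\,1+\nu}}\Big)^{\frac2{1+3\nu}}\Big)
\]
oracle calls. If \eqref{eq:eb} holds on $\Sub_{s_0}$ with $\theta\le1/(1+\nu)$, then the
sum over $j$ is at most
\[
C\,(Mc^{1+\nu})^{\frac2{1+3\nu}}\,\eps^{-\omega}
\min\Big\{\frac1\omega,\log\frac{2s_0}\eps\Big\},
\qquad\text{where }\ \omega=\frac{2(1-\theta(1+\nu))}{1+3\nu}.
\]
Without any error bound, the same estimate holds with $\theta=0$ and $c=R$.
\end{theorem}
\begin{proof}
Properties (a) and (b) of Lemma~\ref{lem:dsg} hold for ADSG as before. Define $z$,
$\Delta$, $u$ and $z_D$ as in the proof of that lemma, and now let
$P=\|p-z_D\|^2/D^2$. While $2D\le\Delta$, the point $z_D$ belongs to the set in line 4.
So a projection that moves $p$ by a distance $\beta$ lowers $P$ by at least
$\beta^2/D^2$. As before, dilations within this range do not increase $P$. The first
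pass at each scale has $\alpha=1$, so every tested point $y$ is a convex combination of
points $p$ computed at the current scale. Hence $\|y-z_D\|\le D\|u\|$, and property (c)
follows as before.

Next let $z$ and $\sigma$ be as in property (d). For each scale $D$, let $E_D$ be the
sum of $\beta^2/D^2$ over the passes at that scale, and let $n_D$ be the number of those
passes that do not end in a dilation. Then
\[
\sum_DE_D\le\|u\|^2=4/\sigma^2,\qquad\sum_Dn_D=t,\qquad\sum_DD\le2D^+.
\]
Fix a scale with $n:=n_D\ge1$. Let $y_i$ and $\beta_i$ refer to the $i$-th pass at this
scale, and put $e_i=f(y_i)-f(x)+2D$. In that pass, $\|y_i-\bar y\|=\alpha_i\beta_i$ with
$\alpha_i=2/(i+1)$. The linearization at $\bar y$ is at most $f(y_{i-1})$ at $y_{i-1}$,
and at most $f(x)-2D$ at the new point $p$. So \eqref{eq:holder} gives
\[
e_i\le(1-\alpha_i)e_{i-1}+M(\alpha_i\beta_i)^{1+\nu}.
\]
Multiply by $i(i+1)$, use $i(i+1)\alpha_i^{1+\nu}\le4i^{1-\nu}$, and sum over $i\le n$.
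Since $e_n>D$, H\"older's inequality yields
\[
n^2D\le4Mn^{1-\nu}\sum_{i\le n}\beta_i^{1+\nu}
\le4Mn^{\frac{3(1-\nu)}2}(D^2E_D)^{\frac{1+\nu}2}.
\]
Therefore
\[
n_D\le(4M)^{\frac2{1+3\nu}}D^{\frac{2\nu}{1+3\nu}}E_D^{\frac{1+\nu}{1+3\nu}}.
\]
The exponents of $D$ and $E_D$ add up to one. Summing over the scales and applying
H\"older's inequality again, we obtain
\begin{equation}\label{eq:dacc}
t\le\big(16M(2D^+)^\nu/\sigma^{1+\nu}\big)^{\frac2{1+3\nu}}.
\end{equation}

By \eqref{eq:dacc} and Lemma~\ref{lem:pot}(iii), condition \eqref{eq:tau} holds with
\[
\tau(s)=1+\sup_{s\le s'<s_0}\big(16M(s')^\nu/\bar\rho_{s'}^{\,1+\nu}\big)^{\frac2{1+3\nu}}
\quad\text{for }s<s_0,\qquad\tau(s)=1\quad\text{for }s\ge s_0.
\]
The first bound now follows exactly as in the proof of Theorem~\ref{thm:main}. For the
remaining claims, insert $\bar\rho_s\ge s^{1-\theta}/c$ or $\bar\rho_s\ge s/R$ and use
\eqref{eq:geom}.
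\end{proof}
\noindent\textbf{Remark:} The exponents are those of the rates of \citet{NN} for known
parameters. The range includes the linearly convergent boundary $\theta=1/(1+\nu)$ for
every $\nu\in[0,1]$.

\section{Matching Lower Bounds}\label{sec:lb}
In this section $\Omega=\R^d$, $w_0=0$, and the oracle returns the value and the
subgradient of least norm. Algorithms may be randomized and may query arbitrary points.
For a nondecreasing profile $r:(0,\eps_0]\to(0,G]$, let $\mathcal F_r$ be the class of
convex $G$-Lipschitz functions with $\min f=0$, $f(0)\le\eps_0$, and $\rho_s\ge r(s)$
for $s\in(0,\eps_0]$. Put
\[
H_r(\eps)=\sum_{j\ge0:\ 2^j\eps<\eps_0}\frac{G^2}{r(2^j\eps)^2}.
\]
Every term of this sum is at least one. So by Theorem~\ref{thm:main}, ARSG with
$D_0=\eps_0$ reaches accuracy $\eps<\eps_0$ on $\mathcal F_r$ within $CH_r(\eps/2)$
oracle calls. The next theorem gives the converse.

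\begin{theorem}\label{thm:lb}
Let $r:(0,\eps_0]\to(0,G/70]$ be nondecreasing, and let $0<\eps\le\eps_0/2$ and
$\eta\in(0,1)$. The following holds for all sufficiently large $d$. For every randomized
algorithm that makes at most $H_r(4\eps)/9800$ oracle calls, there is $f\in\mathcal F_r$
on which its output $\hat w$ satisfies $f(\hat w)>\eps$ with probability at least
$1-\eta$.
\end{theorem}

By rescaling $f$, we may assume $G=7$, so that $r\le1/10$. Let
$L=\lfloor\log(\eps_0/\eps)\rfloor$, and define
\[
b_l=2^{L+1-l}\eps\quad(0\le l\le L),\qquad
m_l=\Big\lfloor\frac1{100\,r(\min\{b_{l-1},\eps_0\})^2}\Big\rfloor\quad(1\le l\le L).
\]
Then $b_1\le\eps_0<b_0$, $b_L=2\eps$, and $1\le m_1\le\dots\le m_L$. Put $n=\sum_lm_l$
and $\gamma=\eps/(5n)$. Since $\lfloor a\rfloor\ge a/2$ for $a\ge1$,
\begin{equation}\label{eq:n}
n-1\ge\sum_{l=2}^Lm_l\ge H_r(4\eps)/9800.
\end{equation}

Split $z\in\R^n$ into consecutive blocks $(z_{l,1},\dots,z_{l,m_l})$ for $l=1,\dots,L$.
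We write $z_1,\dots,z_n$ for the same coordinates in this order. Let $p_0=b_0$, and let
$p_l=z_{l,m_l}$ be the last coordinate of block $l$. Define
\begin{align*}
h_l(z)&=\max\Big\{0,\ \max_{1\le i\le m_l}\big(\tfrac12p_{l-1}-z_{l,i}-3i\gamma\big)\Big\},
\qquad h=(h_1,\dots,h_L),\\
Q&=\{z:-\gamma\le z_{l,i}\le b_l\text{ for all }l,i\},\\
F(z)&=\|h(z)\|+2\dist(z,Q).
\end{align*}
Each block stays inactive until the last coordinate of the previous block has been
found. Combining the blocks in the Euclidean norm keeps the slope independent of the
number of blocks already solved.

\begin{lemma}\label{lem:hard}
The function $F$ is convex, nonnegative and $\frac72$-Lipschitz. It satisfies
$F(0)\le\eps_0$, and it vanishes at the point $z^*$ with $z^*_{l,i}=b_l$. Moreover:
\begin{itemize}
\item[(i)] If $F(z)=s\in(0,\eps_0]$, then $\|g\|\ge2r(s)$ for all $g\in\partial F(z)$.
\item[(ii)] If $|z_n|<\gamma$, then $F(z)>\eps$.
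\item[(iii)] On the open set $O_t=\{z:|z_j|<\gamma\text{ for all }j\ge t\}$, we have
$F(z)=F(z_1,\dots,z_t,0,\dots,0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $h_l$ is convex and nonnegative, so $\|h\|$ is convex. The change in $h_l$ between
two points is at most the norm of the change in block $l$ plus half the norm of the
change in block $l-1$. So $h$ is $\frac32$-Lipschitz. Also $h(z^*)=0$, $h_1(0)\le b_1$,
and $h_l(0)=0$ for $l\ge2$. This proves the opening claims.

(i) If $z\notin Q$, then $F(z)-F(\Pi_Q[z])\ge\frac12\dist(z,Q)$. Hence
$\|g\|\ge\frac12\ge2r(s)$.

Now let $z\in Q$. Let $k$ be the least index in $\{1,\dots,L\}$ with $b_k\le s$, or
$k=L$ if there is none. Then $s\le\min\{b_{k-1},\eps_0\}$, so $r(s)\le1/(10\sqrt{m_k})$.
Set $\xi_0=0$ and $\xi_l=h_l(z)+\xi_{l-1}/2$, so that $\|\xi\|\le2\|h(z)\|=2s$. Define
$z'\in Q$ by
\[
z'_{l,i}=\min\{b_l,\ z_{l,i}+\xi_l\}\quad(l\le k),\qquad z'_{l,i}=z_{l,i}\quad(l>k).
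\]
Then $\|z'-z\|\le\sqrt{m_k}\,\|\xi\|\le2s\sqrt{m_k}$.

We claim that $h_l(z')=0$ for $l\le k$. If $z'_{l,i}=b_l$, the $i$-th term of $h_l(z')$
is negative because $p'_{l-1}\le b_{l-1}=2b_l$. Otherwise, since
$p'_{l-1}\le p_{l-1}+\xi_{l-1}$, that term is at most $h_l(z)+\xi_{l-1}/2-\xi_l=0$. This
proves the claim.

On $Q$ we always have $h_l\le b_l$. Hence $F(z')\le(\sum_{l>k}b_l^2)^{1/2}\le s/\sqrt3$,
where the sum is empty if $k=L$. By convexity,
\[
\|g\|\ge\frac{F(z)-F(z')}{\|z-z'\|}\ge\frac{1-1/\sqrt3}{2\sqrt{m_k}}
\ge\frac1{5\sqrt{m_k}}\ge2r(s).
\]

(ii) We have $\frac12p_{l-1}-p_l\le h_l+3m_l\gamma$ and $p_L=z_n$. Multiply by
$2^{l-L}$, sum over $l$, and apply the Cauchy--Schwarz inequality:
\[
2\eps-\gamma\le2^{-L}p_0-p_L\le\tfrac2{\sqrt3}\|h\|+3n\gamma.
\]
Since $(3n+1)\gamma\le0.8\eps$, this gives $\|h\|\ge0.6\sqrt3\,\eps>\eps$.

(iii) Let coordinate $t$ be $z_{l,i}$, and let $z\in O_t$. For $i'>i$ we have
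$-z_{l,i'}-3i'\gamma<-z_{l,i}-3i\gamma$, so these terms do not affect $h_l$. For $l'>l$,
every affine term of $h_{l'}$ is less than $\gamma/2+\gamma-3\gamma<0$, so $h_{l'}=0$.
The coordinates $j\ge t$ satisfy their constraints in $Q$, so they do not contribute to
$\dist(z,Q)$. Thus on $O_t$ the function $F$ depends only on $z_1,\dots,z_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $A=2\|z^*\|$. For a $d\times n$ matrix $V$ with orthonormal columns
$v_1,\dots,v_n$, define
\[
f_V(w)=\max\{F(V^\top w),\ 7(\|w\|-A)\}.
\]

\emph{The function $f_V$ belongs to $\mathcal F_r$.} It is convex, nonnegative and
$7$-Lipschitz. It satisfies $f_V(0)\le\eps_0$ and vanishes at $w^*=Vz^*$. Let
$f_V(w)=s\in(0,\eps_0]$. If only one branch of the maximum is active at $w$, then every
subgradient has norm at least $2r(s)$, by Lemma~\ref{lem:hard}(i) or because
$7\ge2r(s)$.

If both branches are active, then every subgradient is a convex combination of
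$7w/\|w\|$ and a subgradient $g$ of the first branch. In this case $\|w\|>2\|w^*\|$ and
$\ip{g}{w-w^*}\ge0$. So the cosine of the angle between $g$ and $w$ is at least $-1/2$.
Two vectors $a,a'$ at such an angle satisfy $\|a+a'\|\ge(\|a\|+\|a'\|)/2$. Hence the
subgradient has norm at least $r(s)$.

\emph{Each query reveals at most one column.} Let $V_t$ be $V$ with the columns after
the $t$-th replaced by zero, and define $f_{V_t}$ by the same formula. Call $w$
\emph{$t$-safe} if $\|w\|\ge3A$ or $V^\top w\in O_t$. If $\|w\|\ge3A$, then the first
branch of both $f_V$ and $f_{V_t}$ is at most $\frac72(\|w\|+A/2)<7(\|w\|-A)$, and
$f_V(w)\ge14A>\eps$. Together with Lemma~\ref{lem:hard}(ii) and (iii), this shows that
at every $t$-safe point with $t\le n$, the value of $f_V$ exceeds $\eps$, and
$f_V=f_{V_t}$ in a neighborhood of the point.

Count the output as a final query. By \eqref{eq:n}, there are at most $n$ queries. Draw
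$V$ uniformly at random, and consider the auxiliary run in which the $t$-th query
$\tilde w_t$ is answered with $f_{V_t}$. Then $\tilde w_t$ is determined by the random
seed of the algorithm and by $v_1,\dots,v_{t-1}$. Given these, each $v_j$ with $j\ge t$
is uniform on the unit sphere of a subspace of dimension at least $d-n$. So if
$\|\tilde w_t\|<3A$, the conditional second moment of $\ip{v_j}{\tilde w_t}$ is at most
$9A^2/(d-n)$.

By Markov's inequality and a union bound, every $\tilde w_t$ is $t$-safe except with
probability at most $9n^2A^2/(\gamma^2(d-n))$. This is at most $\eta$ for large $d$.
When every $\tilde w_t$ is $t$-safe, induction on $t$ shows that the auxiliary run
coincides with the run on $f_V$, and so $f_V(\hat w)>\eps$. Averaging over $V$ gives one
matrix for which this happens with probability at least $1-\eta$.
\end{proof}

For H\"olderian error bounds, the constant factor in the accuracy can be absorbed.

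\begin{corollary}\label{cor:minimax}
Let $\theta\in(0,1]$, $Gc\ge140\,\eps_0^{1-\theta}$ and $0<\eps\le\eps_0/8$. Consider the
convex $G$-Lipschitz functions, in arbitrary dimension, that have initial gap at most
$\eps_0$ and satisfy \eqref{eq:eb} on $\Sub_{\eps_0}$. The minimax number of oracle
calls needed to find an $\eps$-optimal solution with probability at least $1/2$ is
\[
\Theta\Big(\frac{G^2c^2}{\eps^{2(1-\theta)}}
\min\Big\{\frac1{1-\theta},\log\frac{\eps_0}{\eps}\Big\}\Big).
\]
ARSG with $D_0=\eps_0$ attains this bound deterministically.
\end{corollary}
\begin{proof}
For the upper bound, put $r(s)=s^{1-\theta}/c\le G$. Then $\rho_s\ge r(s)$ by
Lemma~\ref{lem:YL}(ii). Theorem~\ref{thm:main} gives the bound $CH_r(\eps/2)$, which we
evaluate by \eqref{eq:geom}.

For the lower bound, we recall the standard passage from slopes to error bounds
\citep[see][]{BNPS}. Let $f\in\mathcal F_r$ and $f(w)=s\in(0,\eps_0]$, and fix
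$\lambda\in(0,1)$. Project $w$ successively onto $\Sub_{\lambda^is}$ for $i=1,2,\dots$.
By Lemma~\ref{lem:YL}(i), the $i$-th move has length at most
\[
\frac{(\lambda^{i-1}-\lambda^i)s}{r(\lambda^is)}
\le\frac1\lambda\int_{\lambda^{i+1}s}^{\lambda^is}\frac{da}{r(a)}.
\]
If $1/r$ is integrable, these points converge to a minimizer. Letting $\lambda\to1$
gives $\dist(w,\Omega_*)\le\int_0^sda/r(a)$. It therefore suffices to find a profile
$r\le G/70$ for which this integral is at most $cs^\theta$ and $H_r(4\eps)$ has the
stated order, and to apply Theorem~\ref{thm:lb} with $\eta=1/4$.

If $\theta\ge1/2$, take $r(s)=s^{1-\theta}/(c\theta)$. The integral equals $cs^\theta$,
and \eqref{eq:geom} gives the order of $H_r(4\eps)$.

If $\theta<1/2$, take $r(s)=2(4\eps)^{1-\theta}/c$ for $s\le4\eps$, and $r(s)=G/70$ for
$s>4\eps$. The integral is at most $\frac c2s^\theta+70s/G\le cs^\theta$. The first term
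of $H_r(4\eps)$ already has the stated order, because $1/(1-\theta)<2$.

In both cases, the hypothesis on $Gc$ ensures that $r$ is nondecreasing and at most
$G/70$.
\end{proof}

\section{Discussions and Comparisons}\label{sec:disc}
\paragraph{Comparison with RSG.}
For a constant profile, Theorem~\ref{thm:lb} shows that \eqref{eq:rsg} is the best
possible bound in terms of $\rho_\eps$ alone. Theorem~\ref{thm:main} is never worse in
order when $D_0=\eps_0$, and it gains a factor of order $\log(\eps_0/\eps)$ when the last
levels dominate the sum. \citet{YL} also proposed a variant that does not need $c$. That
variant still uses $G$, $\eps_0$ and $\eps$, needs $\theta$ to improve the order in
$\eps$, and gives only a nearly linear rate when $\theta=1$. ARSG has none of these
restrictions. Unlike RSG, it uses function values.

\paragraph{Comparison with recent parameter-free methods.}
The guarantees of \citet{JTZ} concern $\theta\le1/2$, and the overhead reductions of
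\citet{WG} concern sublinear rates. Theorem~\ref{thm:main} covers every profile with one
absolute constant, including the linear rate and profiles that follow no power law.
Theorem~\ref{thm:acc} gives the H\"older-smooth rates for the whole range
$\theta\le1/(1+\nu)$. On the other hand, restart schemes such as those of \citet{RG} and
\citet{WG} accept a general first-order method as their subroutine, whereas ours needs a
subroutine that supports dilations.

\paragraph{The additive term.}
Some dependence on the initial scale is unavoidable. For $f(w)=|w-a|-a$ on $\R$ with
$w_0=0$ and $a>0$, we have $H(a/4)=2$. The oracle answers at points $w<a$ do not depend
on $a$. So the number of calls that a deterministic method needs to reach gap $a/2$ is
unbounded as $a\to\infty$. We do not claim that the logarithmic form of $\Lambda$ is
optimal. In the setting of RSG, where $\eps_0$ is known, $\Lambda$ is absorbed into
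$H_r$.

\paragraph{Limitations.}
The absolute constants in our proofs are large. We have not optimized them, and we make
no claim about practical performance. Our lower bounds are for high dimension and for
the nonsmooth class only. The upper bounds need an exact oracle. With stochastic
subgradients, adapting to an unknown distance already has an unbounded price \citep{CH},
and we do not know the price of adapting to an unknown profile.

\section{Conclusion}\label{sec:conc}
We have determined, up to constant factors in the complexity and the accuracy, the
oracle complexity of Lipschitz convex minimization under an arbitrary residual profile
below $G/70$. It is the sum of $G^2/\rho_s^2$ over the dyadic levels $s$ between the
target accuracy and the initial gap. A single deterministic subgradient method attains
this sum for all profiles and accuracies without knowing them, at the additive cost of
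one logarithm for an unknown initial scale.

\end{document}
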